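\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand\bp{{\bf p}}
\newcommand\bq{{\bf q}}
\newcommand\br{{\bf r}}
\begin{document}
\title[Locally Garside germs]{Locally Garside germs without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note gives a short proof of the main theorem of Digne and Michel's paper
\cite[3.31]{DM}: a left locally Garside germ $P$ generates a left locally
Garside category $C(P)$. Their proof, which follows \cite{michel} and
\cite{BDM}, constructs a head function $\alpha$ and a tail function $\omega$,
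first on pairs and then on paths, and checks that both respect the defining
relations. It then builds normal forms, from which it deduces cancellation and,
by a term by term analysis, Noetherianity. The later treatments of germs in
\cite{DDM} and \cite[Chapter VI]{book} are more general, but they too obtain
cancellation by extending a head function from pairs to paths.

We need neither heads, tails nor normal forms. We observe that the move
$(a,uv)\to(au,v)$, applied to decompositions in which identities are allowed,
is confluent {\em in one step} (lemma \ref{diamond}). Thus nothing has to be
maximal and nothing has to terminate. Cancellation and lcms follow without any
chain condition, and Noetherianity then comes from the lcms in a few lines
(lemma \ref{noether}). The proof, which ends at theorem \ref{main}, uses no
outside result. After it we recover the converse theorem and the normal forms.

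The move itself is not new. It is a special kind of morphism of the germs
$P_n(\mathrm{Id})$ of \cite[section 8]{DM}, which are studied there once the
theorem is available. It is also a rule of the rewriting systems of Gaussent,
Guiraud and Malbos \cite{GGM} and of Curien, \DJ uri\'c and Guiraud \cite{CDG},
who analyse its overlaps; these systems are terminating, and present monoids
already known to be left cancellative. Another use of rewriting for germs is in
\cite{L}. What we have not found elsewhere is the use of one-step confluence to
prove the theorem, and the proof of \ref{noether}.

\section{Left locally Garside categories}
Categories are small, $x\in C$ means that $x$ is a morphism of $C$, and $xy$
stands for $x$ followed by $y$. If $y=xz$ we write $x\preccurlyeq y$ and call
$x$ a {\em divisor} of $y$ and $y$ a {\em multiple} of $x$; so all divisors are
left divisors and all multiples are right multiples. An {\em lcm} of two
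morphisms is a common multiple which divides every common multiple.

\begin{definition}\label{category}
A category is {\em left locally Garside} when the following hold.
\begin{enumerate}
\item[(i)] (Left Noetherianity.) Any sequence
$x_1\preccurlyeq x_2\preccurlyeq\cdots$ of divisors of a given morphism is
eventually constant.
\item[(ii)] (Left cancellation.) If $xy=xz$ then $y=z$.
\item[(iii)] Any two morphisms with a common multiple have an lcm.
\end{enumerate}
\end{definition}

Condition (i), applied to $x,y,x,y,\ldots$, makes $\preccurlyeq$ antisymmetric.
We do not use antisymmetry before (i) has been proved.

The next two lemmas reduce (iii) and (i) to statements about generators. In
both, $C$ is a category with left cancellation, and $P$ is a generating set of
morphisms which contains the identities and satisfies:
\begin{enumerate}
\item[(L)] if $a,b\in P$ have a common multiple in $C$, they have an lcm in $C$
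of the form $ba'$ with $a'\in P$.
\end{enumerate}
The first lemma is the classical computation of an iterated lcm, see
\cite[Chapter II]{book}.

\begin{lemma}\label{lcm}
If $x,y\in C$ have a common multiple, they have an lcm $yx'$. If $x\in P$, we
can take $x'\in P$.
\end{lemma}
\begin{proof}
Suppose that $y=y_1y_2$ and that $y_1x_1$ is an lcm of $x$ and $y_1$. The
common multiples of $x$ and $y$ are those of $y_1x_1$ and $y_1y_2$; by
cancellation they are the $y_1z$ where $z$ is a common multiple of $x_1$ and
$y_2$. So $x_1$ and $y_2$ have a common multiple, and if $y_2x_2$ is an lcm of
$x_1$ and $y_2$ then $yx_2$ is an lcm of $x$ and $y$.

Writing $y$ as a product of elements of $P$, we are thus reduced by induction
to the case $y\in P$. For $x\in P$ this case is (L), whence the second
assertion. For arbitrary $x$ this case is given by the second assertion with
$x$ and $y$ exchanged.
\end{proof}

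\begin{lemma}\label{noether}
If \ref{category}(i) holds for the divisors of each element of $P$, then $C$ is
left Noetherian.
\end{lemma}
\begin{proof}
Let $x_1\preccurlyeq x_2\preccurlyeq\cdots$ be divisors of a product $g$ of $n$
elements of $P$. We use induction on $n$, the case $n=1$ being the assumption.
Write $g=ah$, where $a\in P$ and $h$ is a product of $n-1$ elements of $P$. By
\ref{lcm}, $a$ and $x_i$ have an lcm
$$ay_i=x_ia_i\qquad\text{with $a_i\in P$.}$$
It divides the common multiples $ay_{i+1}$ and $ah$ of $a$ and $x_i$, so the
$y_i$ form an increasing sequence of divisors of $h$. By induction there is $k$
such that $y_i=y_k$ for $i\ge k$. For such $i$ write $x_i=x_kz_i$. Then
$x_kz_i\preccurlyeq ay_i=ay_k=x_ka_k$, so by cancellation the $z_i$ form an
increasing sequence of divisors of $a_k\in P$. Hence $z_i$, and with it $x_i$,
is eventually constant.
\end{proof}

\section{The category generated by a germ}
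We first recall the setting of \cite[section 3]{DM}.

\begin{definition}\label{germ}
A {\em germ} consists of a set of objects, a set $P$ of morphisms between these
objects, and a product defined on some of the pairs $(a,b)$ such that the
target of $a$ is the source of $b$. We write $ab\in P$ when the product is
defined; it then has the source of $a$ and the target of $b$. The axioms are:
\begin{enumerate}
\item[(i)] each object has an identity $1\in P$, and $1a=a=a1$ in $P$ for every
$a\in P$;
\item[(ii)] (associativity) $ab$ and $(ab)c$ are both defined exactly when $bc$
and $a(bc)$ are both defined, and then $(ab)c=a(bc)$.
\end{enumerate}
\end{definition}

A {\em path} is a sequence $(p_1,\ldots,p_n)$ in $P$, with $n\ge1$, in which
each term starts where the previous one ends. The category $C(P)$ generated by
$P$ has the same objects as $P$. Its morphisms are the paths, composed by
concatenation and taken modulo the {\em elementary equivalences}
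$(\ldots,a,b,\ldots)\sim(\ldots,ab,\ldots)$ for $ab\in P$.

\begin{lemma}\label{embed}
The natural map $P\to C(P)$ is injective. If $x,y\in C(P)$ and $xy$ is equal to
an element $c$ of $P$, then $x$ and $y$ are in $P$ and their product in the
germ is defined and equal to $c$.
\end{lemma}
\begin{proof}
By associativity, whether the product of the terms of a path is defined in $P$,
and its value, do not depend on the bracketing. Choosing a bracketing which
contains $(ab)$, we see that they are not changed by an elementary equivalence.
So a path equivalent to $(c)$ has product $c$ in $P$ for every bracketing.
Apply this to a one-term path, and to a path for $x$ followed by a path for $y$.
\end{proof}

We may therefore regard $P$ as a subset of $C(P)$. The notation $ab\in P$ is
unambiguous, and an element of $P$ has the same divisors in $P$ as in $C(P)$.

\begin{definition}\label{Garside germ}
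A germ $P$ is {\em left locally Garside} when the following hold.
\begin{enumerate}
\item[(G1)] Any increasing sequence of divisors of an element of $P$ is
eventually constant.
\item[(G2)] Any two elements of $P$ with a common multiple in $P$ have an lcm
in $P$, that is, a common multiple in $P$ dividing all their common multiples
in $P$.
\item[(G3)] If $a,u,v,au,av\in P$ and $m$ is an lcm of $u$ and $v$ in $P$, then
$am\in P$.
\item[(G4)] If $zu=zv$ with $z\in C(P)$ and $u,v\in P$, then $u=v$.
\end{enumerate}
\end{definition}

From here to \ref{simple lcm} we assume only (G2), (G3) and the case
$zu=zv\in P$ of (G4), which we call {\em cancellation in $P$}. That this case
of (G4) is enough is known from \cite{DDM}.

\begin{definition}\label{slide}
A {\em decomposition} of $x\in C(P)$ is an infinite sequence
$\bp=(p_1,p_2,\ldots)$ made of a path representing $x$ followed by copies of
the identity of the target of $x$. A {\em slide} at position $i$ replaces the
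terms of index $i$ and $i+1$ according to the rule
$$(a,uv)\to(au,v),\qquad\text{where $a,u,v,au,uv\in P$.}$$
We write $\bp\to\bq$ if a slide takes $\bp$ to $\bq$. The {\em descendants} of
$\bp$ are the sequences obtained from $\bp$ by finitely many slides, possibly
none.
\end{definition}

A slide takes a decomposition of $x$ to a decomposition of $x$. Any of $a$,
$u$, $v$ may be an identity.

\begin{lemma}\label{diamond}
If $\bp\to\bq$ and $\bp\to\bq'$, there exists $\br$ such that $\bq\to\br$ and
$\bq'\to\br$.
\end{lemma}
\begin{proof}
Let $i\le j$ be the positions of the two slides. If $j\ge i+2$ they involve
different terms, so they commute. If $j=i+1$ or $j=i$, they are the two solid
arrows of the left or of the right square below, where only the terms involved
are shown.
$$\xymatrix{
(a,uv,st)\ar[r]\ar[d]&(au,v,st)\ar@{-->}[d]\\
(a,(uv)s,t)\ar@{-->}[r]&(au,vs,t)}
\qquad\qquad
\xymatrix{
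(a,b)\ar[r]\ar[d]&(au,v)\ar@{-->}[d]\\
(au',v')\ar@{-->}[r]&(am,t)}$$
On the left, associativity gives $vs\in P$ and $(uv)s=u(vs)$, so both dashed
arrows are slides.

On the right we have $b=uv=u'v'$. By (G2), $u$ and $u'$ have an lcm $m$ in $P$,
and $b=mt$ for some $t\in P$. By (G3) we have $am\in P$. Write $m=us$ with
$s\in P$. Associativity gives $(au)s=am$ and $b=u(st)$ in $P$, whence $v=st$ by
cancellation in $P$. So $(au,v)\to(am,t)$ is a slide. The same argument, with
the same $m$ and $t$, applies to $(au',v')$.
\end{proof}

The passage from one step to several is the standard argument of \cite{newman}.

\begin{corollary}\label{confluence}
Any two decompositions of a morphism have a common descendant.
\end{corollary}
\begin{proof}
An elementary equivalence is realized on decompositions by the slide
$(a,b)\to(ab,1)$, followed by slides $(1,c)\to(c,1)$ which carry the new
identity to the end of the path. So the two decompositions are the ends of a
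chain $\bp_0,\ldots,\bp_n$ where consecutive members differ by a slide in one
direction or the other.

Suppose by induction that $\bp_0$ and $\bp_k$ have a common descendant $\br$.
If $\bp_{k+1}\to\bp_k$, then $\br$ is a descendant of $\bp_{k+1}$. If
$\bp_k\to\bp_{k+1}$, we apply \ref{diamond} successively to the slides leading
from $\bp_k$ to $\br$, and get a descendant $\br'$ of $\bp_{k+1}$ with
$\br\to\br'$. In both cases $\bp_0$ and $\bp_{k+1}$ have a common descendant.
\end{proof}

We deduce an analogue for germs of Garside's theorem H \cite{garside}; in
\cite{book} this property of $P$ is called closure under right-diamond.

\begin{proposition}\label{H}
If $ax=by$ with $a,b\in P$ and $x,y\in C(P)$, there exist $a',b'\in P$ and
$z\in C(P)$ such that $aa'=bb'\in P$, $x=a'z$ and $y=b'z$.
\end{proposition}
\begin{proof}
Let $\bp$ consist of $a$ followed by a decomposition of $x$. We claim that for
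each descendant $(r_1,r_2,\ldots)$ of $\bp$ there is $a'\in P$ such that
$$r_1=aa'\qquad\text{and}\qquad x=a'r_2r_3\cdots.$$
For $\bp$ itself take $a'=1$. A slide at a position $i>1$ changes neither $r_1$
nor the product $r_2r_3\cdots$. After a slide $(aa',uv)\to((aa')u,v)$ at
position $1$, replace $a'$ by $a'u$, which is in $P$ by associativity. This
proves the claim.

The same holds for the sequence $\bq$ made of $b$ followed by a decomposition
of $y$. By \ref{confluence}, $\bp$ and $\bq$ have a common descendant
$(r_1,r_2,\ldots)$, and we take $z=r_2r_3\cdots$.
\end{proof}

\begin{corollary}\label{cancel}
Left cancellation holds in $C(P)$.
\end{corollary}
\begin{proof}
It suffices to cancel an element $a$ of $P$. If $ax=ay$, then \ref{H} with
$b=a$ gives $aa'=ab'\in P$. So $a'=b'$ and $x=a'z=b'z=y$.
\end{proof}

\begin{corollary}\label{simple lcm}
If $a,b\in P$ have a common multiple in $C(P)$, some element of $P$ is an lcm
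of $a$ and $b$ in $C(P)$.
\end{corollary}
\begin{proof}
By \ref{H}, every common multiple of $a$ and $b$ is a multiple of a common
multiple lying in $P$. So (G2) provides an lcm in $P$, and it divides all the
common multiples in $C(P)$.
\end{proof}

It only remains to bring in (G1).

\begin{theorem}[Digne and Michel]\label{main}
The category generated by a left locally Garside germ is left locally Garside.
\end{theorem}
\begin{proof}
Left cancellation is \ref{cancel}, and (L) holds by \ref{simple lcm} and
\ref{embed}. Thus \ref{lcm} gives the lcms. The assumption of \ref{noether}
holds by (G1) and \ref{embed}, so $C(P)$ is left Noetherian.
\end{proof}

The converse \cite[3.32]{DM} does not require normal forms either.

\begin{theorem}\label{converse}
Let $C$ be a left locally Garside category and $P$ a generating set which
contains the identities and is closed under left factors, right factors and
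existing lcms. Then $P$, with the products which lie in $P$, is a left locally
Garside germ, and the natural functor $\pi\colon C(P)\to C$ is an isomorphism.
\end{theorem}
\begin{proof}
Closure under factors gives associativity and shows that divisibility in $P$ is
that of $C$. So (G1) and (G2) hold, and lcms in $P$ are lcms in $C$. In (G3),
$am$ is the lcm of $au$ and $av$, so is in $P$. For (G4), apply $\pi$ and cancel
in $C$. As $P$ generates $C$, the functor $\pi$ is surjective.

We claim that if $a\in P$ divides $\pi(y)$, then $a$ divides $y$ in $C(P)$.
This is clear for $y\in P$, and we use induction on the length of a path for
$y$. Let $y=by'$, where $b$ is the first term of the path, and let $ba'\in P$
be the lcm of $a$ and $b$ in $C$. Then $a'\preccurlyeq\pi(y')$, so
$a'\preccurlyeq y'$, and $a\preccurlyeq ba'\preccurlyeq y$.

Now let $\pi(a_1\cdots a_n)=\pi(y)$ with $a_i\in P$. Using $n$ times the claim
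and cancellation in $C$, we get $y=a_1\cdots a_nz$ with $\pi(z)=1$. By
antisymmetry an identity of $C$ has no divisor but itself, so all terms of a
path for $z$ are identities. Thus $z=1$ and $\pi$ is injective.
\end{proof}

\subsection*{Normal forms}
The head function and the normal forms, which are the tools of the proof in
\cite{DM}, are now consequences of the theorem.

\begin{proposition}
Let $P$ be a left locally Garside germ. Each $x\in C(P)$ has a greatest divisor
$\alpha(x)$ in $P$, and $\alpha(xy)=\alpha(x\alpha(y))$. Each $x$ has a unique
decomposition $(x_1,x_2,\ldots)$ such that $x_i=\alpha(x_ix_{i+1}\cdots)$ for
all $i$.
\end{proposition}
\begin{proof}
The set of divisors of $x$ in $P$ has a maximal element by \ref{main}, which is
a greatest element by \ref{simple lcm}. If $a\in P$ divides $xy$, so does the
lcm $xa'$ of $a$ and $x$, where $a'\in P$ by \ref{lcm}. Then
$a'\preccurlyeq\alpha(y)$ and $a\preccurlyeq x\alpha(y)$. Thus $xy$ and its
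divisor $x\alpha(y)$ have the same divisors in $P$.

By cancellation the $x_i$ must be given by $y_1=x$, $x_i=\alpha(y_i)$ and
$y_i=x_iy_{i+1}$. The divisors $x_1\cdots x_i$ of $x$ so defined are eventually
constant, so $\alpha(y_i)=1$ for large $i$. Then $y_i=1$, since otherwise the
first non-identity term of a path for $y_i$ would divide an identity. So the
$x_i$ do form a decomposition of $x$, with $y_i=x_ix_{i+1}\cdots$.
\end{proof}

\subsection*{A germ with no head function}
We obtained cancellation and lcms in $C(P)$ without (G1), and in this
generality $\alpha$ need not exist. Let $P$ be the real interval $[0,1)$, with
one object and with the product $a+b$ defined when $a+b<1$. Cancellation in $P$
is clear, and (G2) and (G3) hold, the lcm being the maximum. So \ref{cancel}
and \ref{lcm} apply. But for $\frac12\le a<1$ there is a slide
$(\frac12,\frac12)\to(a,1-a)$. Hence every element of $P$ divides the morphism
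represented by $(\frac12,\frac12)$, which has no greatest divisor in $P$.

\end{document}
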